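\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dia}{\diamondsuit}
\newcommand{\uhr}{\mathord{\upharpoonright}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\NF}{succ}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Free factors of strongly homogeneous Souslin trees]{Patterns of partitions and the free factors\\ of strongly homogeneous Souslin trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every regular uncountable $\kappa$ we determine which strongly homogeneous
$\kappa$-Souslin trees are products of a given number of free trees. If the
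branching is wide enough, which can always be arranged on a club, there are
$2^\kappa$ interchangeable choices for each factor, and the Souslinity of finite
products can be prescribed. Conversely, under $\dia$ every $\aleph_0$-branching
free Souslin tree is a factor of a strongly homogeneous one. As an application,
one strongly homogeneous Souslin tree suffices to show that the rigidity diagram
of Fuchs and Hamkins is complete.
\end{abstract}

\subjclass[2020]{Primary 03E05, Secondary 03E35, 05A18}
\keywords{Souslin trees, strong homogeneity, free trees, rigidity, partition}

\maketitle

\section*{Introduction}

Strongly homogeneous and free Souslin trees lie at opposite ends of the scale
between homogeneity and rigidity, yet trees of the first kind can be assembled
from trees of the second. Larson \cite[Theorem 8.5]{larson} found a free tree
regularly embedded in any strongly homogeneous Souslin tree, and Shelah and
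Zapletal \cite{SZ} stated that such a tree is a product of two free trees.
Scharfenberger-Fabian \cite[Theorem 2.4]{SF} proved that every
$\aleph_0$-branching, strongly homogeneous Souslin tree is a product of $n$ free
trees, for each finite $n>1$.

Our main result, Theorem \ref{thm:main}, gives the exact range of this
decomposition. Let $\kappa$ be regular and uncountable, and let $T$ be a strongly
homogeneous $\kappa$-Souslin tree whose nodes of height $\alpha$ have $k_\alpha$
immediate successors. Then $T$ is a product of $n>1$ free trees if and only if
$n$ is finite, each finite $k_\alpha$ is a product of $n$ integers greater than
$1$, and for club many $\delta$ the cardinal $k_\delta$ is infinite and
$2^{k_\delta}\ge|\delta|$. The remaining hypothesis cannot be weakened to
homogeneity, since under $\dia^+$ there is a homogeneous Souslin tree which is
not a product of two Souslin trees \cite[Section 8]{chain}.

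We also strengthen the conclusion, already for the trees treated in \cite{SF}.
There are $n$ families of $2^\kappa$ free trees such that \emph{every} choice of
one tree from each family has product $T$. There are also $\kappa$ free trees
\emph{any} $n$ of which have product $T$. Both statements are instances of
Theorem \ref{thm:pattern}, which realizes every possible pattern of products,
and which applies to every $T$ after restriction to a club. The first bound is
optimal. The second can be raised exactly as far as families of eventually
different functions allow (Theorem \ref{thm:number}). Large families of trees
with Souslin products were previously built from $\dia$ by Zakrzewski \cite{zak}
and from proxy principles by Brodsky, Rinot and Yadai \cite{BRY}, and Abraham and
Shelah \cite{AS93} used $\dia$ to make prescribed products Souslin and the others
special. Here no guessing principle is assumed, and all the trees are images of
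the given $T$. We use $\dia$ only for a converse, Theorem \ref{thm:converse}, by
which every $\aleph_0$-branching free tree occurs as a factor.

As in \cite{larson} and \cite{SF}, a factor is obtained by letting each of its
nodes select a partition of the next splitting of $T$. Section 1 provides the
partitions and is purely combinatorial. Section 2 contains the decomposition
theorems. Section 3, the only one whose proofs use forcing, applies the method to
a question of Fuchs and Hamkins \cite{FH}, much of which was answered in
\cite{SF}.

\section{Matrices of partitions with a prescribed pattern}

We regard a partition of an infinite cardinal $\lambda$ into $\lambda$ labelled
pieces as a surjection $\lambda\to\lambda$. For finitely many partitions, all
intersections of one piece from each are non-empty if the joint map is onto, and
they are singletons if it is bijective. We want to prescribe when this happens.

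\begin{defi}
A \emph{pattern} on a set $I$ is a pair $(K,\cB)$. Here $K$ is a family of finite
subsets of $I$ which contains $\emptyset$ and all singletons and is closed under
subsets, and $\cB$ is a set of maximal members of $K$, each with at least two
elements. For $1<n<\omega$, the \emph{$n$-pattern} is the pattern
$(\mathcal P(n),\{n\})$ on $n$.
\end{defi}

\begin{defi}\label{defi:matrix}
A \emph{$(K,\cB)$-matrix on $\lambda$} consists of maps
$p_{i,a}:\lambda\to\lambda$, indexed by \emph{columns} $i\in I$ and \emph{rows}
$a<2^\lambda$, and of pairwise disjoint sets $A_F\subseteq\lambda$ for
$F\in K\setminus\cB$. For every non-empty finite $\Gamma\subseteq I\times2^\lambda$,
with set of columns $F$, we require the following of the joint map
$p_\Gamma:\lambda\to{}^\Gamma\lambda$.
\begin{enumerate}[(i)]
\item If $F\subseteq F'\in K\setminus\cB$, then $p_\Gamma$ maps $A_{F'}$ onto
${}^\Gamma\lambda$.
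\item If $F\in\cB$ and $|\Gamma|=|F|$, then $p_\Gamma$ is bijective.
\item In all other cases $p_\Gamma$ is not onto.
\end{enumerate}
\end{defi}

The $n$-optimal matrices of \cite{SF} are a special case. Take $\lambda=\omega$
and $I=\omega\times n$. Let $K$ consist of the finite sets that have at most $n$
elements or lie inside one $\omega\times\{m\}$, let $\cB$ consist of the
$n$-element sets that do not lie inside one $\omega\times\{m\}$, and keep a
single row.

We use the theorem of Engelking and Kar\l owicz \cite{EK} that there is an
\emph{independent} family of $2^\lambda$ functions from $\lambda$ to $\lambda$:
any finitely many distinct members take any prescribed values at some common
argument.

\begin{lm}\label{lm:matrix}
For every infinite $\lambda$ and every pattern $(K,\cB)$ on a non-empty set of
size at most $\lambda$ there is a $(K,\cB)$-matrix on $\lambda$.
\end{lm}

\begin{proof}
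Fix an abelian group $G$ of size $\lambda$ and $g_0\in G\setminus\{0\}$. A
\emph{word} is a function $I\cup\{\infty\}\to G$ with finite range, where
$\infty\notin I$. We first construct a set $Z$ of $\lambda$ words, containing the
zero word, with these properties.
\begin{enumerate}[(1)]
\item For $B\in\cB$, restriction to $B$ is a bijection from $Z$ onto ${}^BG$.
\item There are pairwise disjoint sets $Z_F\subseteq Z\setminus\{0\}$ of size
$\lambda$, for $F\in K\setminus\cB$, such that the words in $Z_F$ vanish on $F$.
\item If $F\subseteq I$ is finite and $F\notin K$, then every non-zero word in
$Z$ takes a value outside $\{0,g_0\}$ on $F$.
\end{enumerate}
Start with the zero word and work through a list of $\lambda$ tasks $(F,w)$. The
list contains each pair with $F\in\cB$ and $w\in{}^FG$, and it contains $\lambda$
copies of $(F,0)$ for each $F\in K\setminus\cB$. Skip a task if $F\in\cB$ and
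some earlier word restricts to $w$. Otherwise choose $g\notin\{0,g_0\}$ which is
not a value of an earlier word, and add the word that equals $w$ on $F$ and $g$
elsewhere. Such a $g$ exists because fewer than $\lambda$ values have been used.
The new word takes the value $g$ on every $B\in\cB\setminus\{F\}$, as $B$ is
maximal, and on every finite set outside $K$. This gives (1)--(3).

Choose maps $f_{i,a}:Z\to G$, for $i\in I$ and $a<2^\lambda$, such that
$f_{i,a}(0)=0$ and their restrictions to each $Z_F$ form an independent family.
Let $X$ and $Y$ be the sets of eventually zero $\omega$-sequences in $Z$ and in
$G$, respectively. Both have size $\lambda$. Define $p_{i,a}:X\to Y$ by
$$p_{i,a}(z)_m=z_m(i)+f_{i,a}(z_{m+1}),$$
and put $A_F=\{z\in X\mid z_0\in Z_F\}$. We check (i)--(iii) by considering the
equations $p_{i,a}(z)=y^{i,a}$, $(i,a)\in\Gamma$, where all $y^{i,a}$ vanish from
some $N$ on.

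For (i), pick any $z_0\in Z_{F'}$. For $m<N$ pick $z_{m+1}\in Z_{F'}$ with
$f_{i,a}(z_{m+1})=y^{i,a}_m$ for all $(i,a)\in\Gamma$, and let $z_m=0$ for $m>N$.
This is a solution in $A_{F'}$.

For (ii), the last non-zero term $z_m$ of a solution does not vanish on $F$, by
(1), and hence $m<N$. Once $z_m=0$ for $m\ge N$, property (1) shows that the
equations determine $z_{N-1},\ldots,z_0$ uniquely, in this order.

For (iii), if $F\in\cB$ and $|\Gamma|>|F|$, then a proper subset of $\Gamma$
already has an injective joint map, so $p_\Gamma$ is not onto. If $F\notin K$,
let every $y^{i,a}$ be $(g_0,0,0,\ldots)$. The last non-zero term of a solution
would take only the values $0$ and $g_0$ on $F$, contrary to (3).
\end{proof}

\section{Strongly homogeneous trees and their free factors}

\subsection{Preliminaries on Souslin trees}

Throughout, $\kappa$ is a regular uncountable cardinal. A tree of height $\kappa$
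is \emph{normal} if it has a root, every node has at least two immediate
successors and has extensions on all higher levels, and nodes of limit height are
determined by their predecessors. It is \emph{$\kappa$-Souslin}, or just
\emph{Souslin}, if it is normal and has no antichain of size $\kappa$.

We write $T_\alpha$ for level $\alpha$, $\NF(s)$ for the set of immediate
successors of $s$, and $T\uhr C$ for the union of the levels in $C$. The
\emph{cone} $T(s)$ consists of $s$ and its extensions, which keep their heights
from $T$. The product $\bigotimes_iS_i$ consists of all tuples of nodes of equal
height, ordered coordinatewise. A \emph{homomorphism} is a map that preserves
heights and the order. A bijective homomorphism is an isomorphism.

\begin{lm}\label{lm:bound}
Let $D$ be a tree of height $\kappa$ with no antichain of size $\kappa$.
\begin{enumerate}[a)]
\item If $W\subseteq D$ is closed downwards, then there is $\beta<\kappa$ such
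that $D(w)\subseteq W$ for all $w\in W$ of height at least $\beta$.
\item If $N:D\to\omega$ is weakly increasing, then there is $\beta<\kappa$ such
that $N$ is constant on $D(w)$ for all $w$ of height at least $\beta$.
\end{enumerate}
\end{lm}

\begin{proof}
The minimal nodes outside $W$ form an antichain, and any $\beta$ above their
heights satisfies a). For b), apply a) to the countably many sets
$\{w\mid N(w)\le m\}$.
\end{proof}

Applying a) to the graph of a homomorphism $P\to U$ between normal trees, we see
that $P\otimes U$ is not Souslin. In particular, two trees with a Souslin product
are not isomorphic, even on a club.

\subsection{Strong homogeneity and joint freeness}

\begin{defi}
A family of Souslin trees is \emph{jointly free} if, for any finitely many
distinct nodes of equal height in their disjoint union, the product of the cones
above these nodes is Souslin. A single tree with this property is \emph{free}.

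A Souslin tree $T$ is \emph{strongly homogeneous} if there are isomorphisms
$\psi_{rs}:T(r)\to T(s)$, for $r,s$ of equal height, such that
\begin{enumerate}[1)]
\item $\psi_{rr}$ is the identity and $\psi_{st}\circ\psi_{rs}=\psi_{rt}$;
\item if $\psi_{rs}(t)=u$, then $\psi_{tu}\subseteq\psi_{rs}$;
\item for $t,u$ on one limit level there are $r<t$ and $s<u$ with
$\psi_{rs}(t)=u$.
\end{enumerate}
\end{defi}

We work with a well-known concrete form of these trees (cf.\ \cite{konig}). Let
$X_\alpha$, $\alpha<\kappa$, be sets with $2\le|X_\alpha|<\kappa$. A set
$T\subseteq\bigcup_{\alpha<\kappa}\prod_{\gamma<\alpha}X_\gamma$, closed under
restrictions, is a \emph{uniform} tree over the \emph{alphabets} $X_\alpha$ if
each level consists of all finite modifications of one function. For
$s\in T_\alpha$ and $t\in T_\beta$ with $\alpha\le\beta$, the function
$$s*t:=s\cup t\uhr[\alpha,\beta)$$
is then a node of $T$.

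A uniform Souslin tree is strongly homogeneous via $\psi_{rs}(t)=s*t$.
Conversely, let $T$ be strongly homogeneous. Choose $r_\gamma\in T_\gamma$, put
$X_\gamma=\NF(r_\gamma)$, and code a node $t$ by
$\hat t(\gamma)=\psi_{t\uhr\gamma,r_\gamma}(t\uhr(\gamma+1))$. By normality this
is an isomorphism onto a tree of functions. By 1) and 2) the code of
$\psi_{rs}(t)$ is $\hat s*\hat t$, so the set of codes is closed under changing
one value. By 3) and induction, codes of equal length differ in only finitely
many places. Thus we may assume that $T$ is uniform. We call
$k_\alpha=|X_\alpha|$ its \emph{branching numbers}. If $C$ is a club containing
$0$, then $T\uhr C$ is again uniform, its letters being the restrictions of nodes
to the intervals between consecutive points of $C$.

Part a) of the next lemma extends \cite[Proposition 2.2]{SF} from automorphisms
to homomorphisms.

\begin{lm}\label{lm:hom}
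Let $T$ be a uniform Souslin tree.
\begin{enumerate}[a)]
\item If $\varphi:T\to T$ is a homomorphism, then
$\varphi(t\cat x)=\varphi(t)\cat x$ for all $t$ of sufficiently large height and
all letters $x$.
\item If $\pi:T\to S$ is a homomorphism, then for club many $\delta$ the
following holds. Whenever $u,u'\in T_\delta$ and $\pi(u)=\pi(u')$, we have
$\pi(u*t)=\pi(u'*t)$ for all $t$ of height at least $\delta$.
\end{enumerate}
\end{lm}

\begin{proof}
For a), apply Lemma \ref{lm:bound} b) to the number of places where $t$ and
$\varphi(t)$ differ.

For b), given $s,s'$ of equal height, let $\beta(s,s')$ be the bound from Lemma
\ref{lm:bound} a) for $W=\{t\ge s\mid\pi(t)=\pi(s'*t)\}$ in $T(s)$. Let $\delta$
be a limit ordinal such that $\beta(s,s')<\delta$ whenever $s,s'$ have height
below $\delta$. Given $u,u'$, choose $\gamma<\delta$ above their differences and
put $s=u\uhr\gamma$, $s'=u'\uhr\gamma$. Then $u\in W$, so $u*t\in W$, which is
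the assertion.
\end{proof}

\subsection{Trees driven by a uniform tree}

Fix a uniform tree $T$ over alphabets $X_\alpha$, and sets $Y_\alpha$ with
$2\le|Y_\alpha|<\kappa$. We build a tree $D$ of functions level by level. Once
$D_\alpha$ is known, choose a map $p_a:X_\alpha\to Y_\alpha$ for each
$a\in D_\alpha$, and put $D_{\alpha+1}=\{a\cat y\mid a\in D_\alpha,\,y\in Y_\alpha\}$.
For $a\in D_\alpha$ and $t\in T_\beta$ with $\beta\ge\alpha$, let $a\cdot t$ be
the extension of $a$ to length $\beta$ given by the recursion
$$(a\cdot t)(\gamma)=p_{(a\cdot t)\uhr\gamma}(t(\gamma))\qquad(\alpha\le\gamma<\beta).$$
At a limit $\delta$ put $D_\delta=\{a\cdot t\mid a\in D\uhr\delta,\,t\in T_\delta\}$.
We say that $D$ is \emph{driven by $T$} via the maps $p_a$. It is a normal tree
with levels of size less than $\kappa$.

Note that $a\cdot t$ depends only on $t\uhr[\alpha,\beta)$, and that
$a\cdot t=(a\cdot(t\uhr\gamma))\cdot t$ for $\alpha\le\gamma\le\beta$. Finitely
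many nodes of a limit level of $T$ agree on a final segment. It follows that
\emph{a finite product of trees driven by $T$ is driven by $T$}, via the joint
maps $p_{\vec a}=(p_{a_j})_j$.

An ordinal $\gamma<\hgt(b)$ is a \emph{defect} of $b\in D$ if $b(\gamma)$ is not
in the range of $p_{b\uhr\gamma}$. Since $a\cdot t$ has the same defects as $a$,
induction shows that every node has only finitely many defects. The
\emph{orbit} of $a$ is the set of all nodes $a\cdot t$. Part a) below is a
general form of the Claim in the proof of \cite[Theorem 2.4]{SF}.

\begin{lm}\label{lm:driven}
Let $D$ be driven by $T$, let $a\in D_\alpha$ and $r\in T_\alpha$.
\begin{enumerate}[a)]
\item The orbit of $a$ is the range of the homomorphism $T(r)\to D(a)$,
$t\mapsto a\cdot t$. It consists of the nodes $b\ge a$ with no defect
$\gamma\ge\alpha$.
\end{enumerate}
If $T$ is Souslin, then the orbit has no antichain of size $\kappa$, and the
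following hold.
\begin{enumerate}[a)]
\setcounter{enumi}{1}
\item If $p_b$ is onto for all $b\ge a$ of sufficiently large height, then $D(a)$
is Souslin.
\item If $p_b$ is bijective for all $b\ge a$ of sufficiently large height, and
$|X_\gamma|=|Y_\gamma|$ for all $\gamma$, then $D(a)\cong T(r)$.
\item If no $p_b$ with $b\ge a$ of sufficiently large height is onto, then $D(a)$
is not Souslin.
\end{enumerate}
\end{lm}

\begin{proof}
a) We have $a\cdot t=a\cdot(r*t)$, and this node has no defect
$\gamma\ge\alpha$. Conversely, let $b\ge a$ have no such defect, and argue by
induction on its height $\beta$. Successor steps are immediate. If $\beta>\alpha$
is a limit, then $b=(b\uhr\gamma)\cdot t$ for some $t\in T_\beta$ and
$\gamma\in[\alpha,\beta)$. By induction $b\uhr\gamma=a\cdot s$ for some $s\ge r$,
and so $b=a\cdot(s*t)$.

Preimages of the members of an antichain form an antichain in $T$. This gives the
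statement about the orbit.

b) By a), the cones above the nodes of a sufficiently high level of $D(a)$ are
orbits. There are fewer than $\kappa$ of them, so $D(a)$ is Souslin.

c) Suppose first that all $p_b$ with $b\ge a$ are bijective. Then
$t\mapsto a\cdot t$ is onto by a). It is injective on $T(r)$ because it preserves
the first place at which two nodes differ.

Now suppose that the maps are bijective from height $\beta$ on, and fix
$t^*\in T_\beta$. For each $b\ge a$ of height $\gamma<\beta$, replace $p_b$ by a
bijection with the same value at $t^*(\gamma)$. If $\delta\le\beta$ is a limit,
each $t\in T_\delta$ agrees with $t^*$ on a final segment of $\delta$. If
$\delta>\beta$ is a limit, the maps are unchanged on a final segment of $\delta$.
In either case the old and the new recursion along $t$ coincide on a final
segment. By induction on the levels, the new maps drive the same tree $D$, and
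the first case applies.

d) The orbit of $a$ is closed downwards in $D(a)$ and meets all its levels. Each
of its sufficiently high members has an immediate successor outside it. Apply
Lemma \ref{lm:bound} a).
\end{proof}

The proof of a) for nodes of height $\beta$ involves only the levels up to
$\beta$, so a) may be used during a construction. In particular, if all maps are
onto, then $|D_\beta|\le|T_\beta|$.

\subsection{The decomposition theorem}

\begin{thm}\label{thm:main}
Let $T$ be a strongly homogeneous $\kappa$-Souslin tree with branching numbers
$k_\alpha$, and let $n>1$ be a cardinal. The following are equivalent.
\begin{enumerate}[a)]
\item $T$ is isomorphic to a product of $n$ free $\kappa$-Souslin trees.
\item $T$ is isomorphic to a product of $n$ normal trees, one of which is free.
\item $n$ is finite, every finite $k_\alpha$ is a product of $n$ integers greater
than $1$, and for club many $\delta<\kappa$ the cardinal $k_\delta$ is infinite
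and $2^{k_\delta}\ge|\delta|$.
\end{enumerate}
If these hold, the factors can be chosen so that any $n-1$ of them are jointly
free.
\end{thm}

\begin{proof}
We assume that $T$ is uniform. Clearly a) implies b).

\emph{b) implies c).} Suppose that $n$ is infinite. By grouping the factors we
can identify $T$ with a product $\bigotimes_{i<\omega}S_i$ of normal trees. Take
$\delta_0<\delta_1<\cdots$ in a club on which Lemma \ref{lm:hom} b) holds for all
projections $\pi_i$, and let $\delta$ be their supremum. Choose $t,u\in T_\delta$
such that, for each $i$, the nodes $\pi_i(t)$ and $\pi_i(u)$ are distinct but
have the same predecessor at level $\delta_i$. For some $i$ we have
$u=(u\uhr\delta_i)*t$. The lemma then gives $\pi_i(u)=\pi_i(t)$, a contradiction.

So $n$ is finite. The condition on finite $k_\alpha$ follows by counting
immediate successors. Let $S$ be a free factor and $\pi:T\to S$ the projection.
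For a finite tuple $\vec s$ from one level of $T$ with pairwise distinct images,
the set
$$W_{\vec s}=\{(\pi(s_j*t))_j\mid t\in T,\ \hgt(t)\ge\hgt(s_0)\}$$
is closed downwards in the Souslin tree $\bigotimes_jS(\pi(s_j))$. Let
$\beta(\vec s)$ be its bound from Lemma \ref{lm:bound} a). Club many limit
ordinals $\delta$ satisfy Lemma \ref{lm:hom} b) for $\pi$ and exceed
$\beta(\vec s)$ for all $\vec s$ of height below $\delta$. Fix such a $\delta$.
For $a\in S_\delta$ we get a well-defined map
$$q_a:X_\delta\to\NF(a),\qquad q_a(x)=\pi(u\cat x)\quad\text{whenever }\pi(u)=a.$$

We show that any finitely many of these maps are jointly onto. Let
$a_j=\pi(t_j)$, $j<m$, be distinct nodes of $S_\delta$. Choose $\gamma<\delta$ so
that the $t_j$ agree from $\gamma$ on and the $a_j\uhr\gamma$ are distinct, and
put $s_j=t_j\uhr\gamma$. Then $\vec a\in W_{\vec s}$, as witnessed by $t_0$. Hence
every immediate successor $\vec d$ of $\vec a$ lies in $W_{\vec s}$, say
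$d_j=\pi((s_j*u)\cat x)$ for all $j$. Since $\pi(s_j*u)=a_j$, this says that
$d_j=q_{a_j}(x)$ for all $j$.

Normality gives $|S_\delta|\ge|\delta|$, as a node of $S_\delta$ can be left at
any level below $\delta$. Thus $k_\delta\ge2^m$ for all finite $m$. Moreover,
distinct nodes of $S_\delta$ induce distinct partitions of $X_\delta$, so
$|\delta|\le2^{k_\delta}$.

\emph{c) implies a).} We have $|T_\delta|=|\delta|$ for club many $\delta$. So
there is a club $C\ni0$ such that $k_\delta$ is infinite and
$|T_\delta|\le2^{k_\delta}$ for all non-zero $\delta\in C$. For $\delta\in C$ let
$\delta'$ be the next point of $C$. We may take
$X_\alpha=\prod_{i<n}X^i_\alpha$, where each $X^i_\alpha$ is a non-trivial abelian
group, of size $k_\alpha$ if $k_\alpha$ is infinite. On each interval
$[\delta,\delta')$ subtract a fixed node of $T_{\delta'}$ from all nodes. After
this change, $T\uhr C$ is uniform over the alphabets
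$$R_\delta=\prod_{i<n}R^i_\delta,\qquad\text{where }
R^i_\delta=\bigoplus_{\delta\le\alpha<\delta'}X^i_\alpha.$$
The levels inside an interval may be too narrow to carry independent partitions.
We compensate by storing instructions for them in the first letter.

\medskip\noindent
{\bf Claim.} For non-zero $\delta\in C$ there are maps
$P_{i,a}:R_\delta\to R^i_\delta$, for $i<n$ and $a<2^{k_\delta}$, such that
\begin{enumerate}[(1)]
\item for all $a_0,\ldots,a_{n-1}$ the map $(P_{i,a_i})_{i<n}$ is a permutation
of $R_\delta$ which preserves the first place at which two elements differ;
\item finitely many distinct entries $P_{i,a}$ are jointly onto whenever they
omit some column $j<n$.
\end{enumerate}

\begin{proof}[Proof of the Claim]
Take a matrix for the $n$-pattern on $k_\delta$ and split its rows into two sets
of size $2^{k_\delta}$. After composing the entries with suitable bijections and
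surjections, we have maps $p_{i,a}:X_\delta\to X^i_\delta$ and
$w_{i,a}:X_\delta\to{}^{<\omega}\omega$, and pairwise disjoint sets
$A_j\subseteq X_\delta$ for $j<n$, with two properties. Every map
$(p_{i,a_i})_{i<n}$ is a permutation of $X_\delta$. And finitely many of the maps
$p_{i,a},w_{i,a}$ with $i\ne j$ take any prescribed values at some point of
$A_j$.

For $\delta<\alpha<\delta'$ and $j<n$, assign to each non-zero $c\in X^j_\alpha$
a sequence $(e_\ell(c))_{\ell<\omega}$ in $X_\alpha$, so that every finite subset
of $X_\alpha$ is contained in the range of one of these sequences. If $X_\alpha$
is finite, one sequence suffices. Otherwise we use $|X^j_\alpha|=|X_\alpha|$.

Write the elements of $R_\delta$ as $(x,u)$, where $x$ is the value at $\delta$
and $u=(u^i)_{i<n}$ is the remainder. We define a finitely supported function
$\tau_{i,a}(x,u)$ on $(\delta,\delta')$. It is zero unless $x\in A_j$ for some
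$j\ne i$. In that case let $\alpha_0<\cdots<\alpha_{m-1}$ be the support of
$u^j$, and let $\ell_r$ be the $r$th term of $w_{i,a}(x)$, or $0$ if there is no
such term. The value of $\tau_{i,a}(x,u)$ at $\alpha_r$ is the $i$th component of
$e_{\ell_r}(u^j(\alpha_r))$, and its other values are zero. Put
$$P_{i,a}(x,u)=\bigl(p_{i,a}(x),\ u^i+\tau_{i,a}(x,u)\bigr).$$

For (1), the first letter $x$ is permuted. For fixed $x$ outside $\bigcup_jA_j$,
the remainder is unchanged. For fixed $x\in A_j$, the component $u^j$ is
unchanged, and each other component is translated by a function whose restriction
to any $\beta$ depends only on $u^j\uhr\beta$. This is a permutation which
preserves first differences.

For (2), let target values be given for finitely many entries outside column $j$.
Let $\alpha_0<\cdots<\alpha_{m-1}$ enumerate the union of their supports above
$\delta$. Set $u^i=0$ for $i\ne j$. Let $u^j$ have support
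$\{\alpha_0,\ldots,\alpha_{m-1}\}$, with $u^j(\alpha_r)$ chosen so that every
value required at $\alpha_r$ occurs as the appropriate component of some
$e_\ell(u^j(\alpha_r))$. Each entry now requires a particular sequence
$(\ell_0,\ldots,\ell_{m-1})$ and a particular first letter. Choose $x\in A_j$ at
which the maps $w_{i,a}$ and $p_{i,a}$ take these values.
\end{proof}

For $i<n$ let $S'_i$ be driven by $T\uhr C$, with alphabets $R^i_\delta$, as
follows. The root uses the projection $R_0\to R^i_0$. At a non-zero $\delta\in C$,
distinct nodes use distinct entries of column $i$ from the Claim. There are enough
entries: all maps are onto, so this level has size at most
$|T_\delta|\le2^{k_\delta}$. By (2) and Lemma \ref{lm:driven} b), any $n-1$ of
the trees $S'_i$ are jointly free. By (1) and the proof of Lemma \ref{lm:driven}
c), the map $\Phi(t)=\vec\emptyset\cdot t$, where $\vec\emptyset$ is the tuple of
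roots, is an isomorphism from $T\uhr C$ onto $\bigotimes_iS'_i$.

By concatenating letters, regard the nodes of $S'_i$ as functions with values in
the groups $X^i_\alpha$, and let $S_i$ be the set of all their restrictions. This
is a normal tree with $S_i\uhr C=S'_i$. Every antichain in a product of cones can
be lifted to the levels in $C$, so any $n-1$ of the $S_i$ are jointly free.
Finally, by (1), $\Phi$ preserves first differences also in the concatenated
form. Hence $t\uhr\alpha\mapsto\Phi(t)\uhr\alpha$ is a well-defined isomorphism
from $T$ onto $\bigotimes_iS_i$.
\end{proof}

\begin{rem}
For $\kappa=\omega_1$ the last condition in c) just says that club many levels
are infinitely branching. Thus a $4$-branching strongly homogeneous Souslin tree
has no free factor, although it is a product of two binary trees. An
$\aleph_0$-branching strongly homogeneous $\aleph_2$-Souslin tree is always a
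product of two free trees. For such an $\aleph_3$-Souslin tree this is
equivalent to the failure of the continuum hypothesis.
\end{rem}

\subsection{Large families of factors}

Call a strongly homogeneous tree \emph{wide} if
$k_\alpha\ge|T_\alpha|+\aleph_0$ for all $\alpha$. For $\kappa=\omega_1$ this
means $\aleph_0$-branching. Every strongly homogeneous Souslin tree has a wide
restriction to a club: take each interval $[\delta,\delta')$ of size at least
$|T_\delta|+\aleph_0$.

Suppose that $S_i$, $i\in I$, are free homomorphic images of $T$. Let $K$ consist
of the finite sets of indices with a Souslin product, and $\cB$ of those with
product isomorphic to $T$. Then $(K,\cB)$ is a pattern, because $T$ is not free
and no $T\otimes S_i$ is Souslin. The next theorem shows that for
$|I|\le\kappa$ there is no other restriction, even if each tree is to be replaced
by $2^\kappa$ interchangeable ones.

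\begin{thm}\label{thm:pattern}
Let $T$ be a wide, strongly homogeneous $\kappa$-Souslin tree and $(K,\cB)$ a
pattern on $I\subseteq\kappa$. There are free homomorphic images $S_{i,x}$ of
$T$, for $i\in I$ and $x\in{}^\kappa2$, with the following property. Let
$a_j\in S_{i_j,x_j}$, $j<m$, be distinct nodes of height $\alpha$ in the disjoint
union of these trees. Put $F=\{i_j\mid j<m\}$ and
$D=\bigotimes_{j<m}S_{i_j,x_j}(a_j)$.
\begin{enumerate}[a)]
\item If $F\in K\setminus\cB$, then $D$ is Souslin.
\item If $F\in\cB$ and $|F|=m$, then $D\cong T(r)$ for $r\in T_\alpha$.
\item In all other cases $D$ is not Souslin.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ be uniform over the alphabets $k_\gamma$. For each $\gamma$ with
$I\cap\gamma\ne\emptyset$, take a matrix on $k_\gamma$ for the pattern
$(K\cap\mathcal P(\gamma),\cB\cap\mathcal P(\gamma))$. By wideness there are at
most $2^{k_\gamma}$ pairs in ${}^\gamma2\times\prod_{\xi<\gamma}k_\xi$, so we can
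assign distinct rows to them. Let $S_{i,x}$ be driven by $T$, with alphabets
$k_\gamma$. A node $b$ of height $\gamma>i$ uses the entry in column $i$ and row
$(x\uhr\gamma,b)$, and the nodes of height at most $i$ use the identity. All
these maps are onto, so $S_{i,x}$ is an image of $T$.

Choose $\beta\ge\alpha$ above $F$ such that distinct $x_j$ have distinct
restrictions to $\beta$. The components of a node $\vec b\in D$ of height at
least $\beta$ use $m$ distinct entries, with set of columns $F$. So $p_{\vec b}$
is onto in case a), bijective in case b), and not onto in case c). Now apply
Lemma \ref{lm:driven} to the cone $D$ of the driven tree
$\bigotimes_jS_{i_j,x_j}$. Freeness of $S_{i,x}$ is the case $F=\{i\}$ of a).
\end{proof}

We apply this to the roots, first with the $n$-pattern and then with the pattern
$([\kappa]^{\le n},[\kappa]^n)$.

\begin{cor}\label{cor:many}
Let $T$ be a wide, strongly homogeneous $\kappa$-Souslin tree and $1<n<\omega$.
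\begin{enumerate}[a)]
\item There are $n$ families, each of $2^\kappa$ free trees, such that the union
of any $n-1$ families is jointly free, and every choice of one tree from each
family has product isomorphic to $T$.
\item There are $\kappa$ free trees such that any $n-1$ of them are jointly free
and any $n$ of them have product isomorphic to $T$.
\end{enumerate}
\end{cor}

The trees in a) have pairwise Souslin products, so they are pairwise
non-isomorphic, even on clubs. There are only $2^\kappa$ isomorphism types of
trees of size $\kappa$, so a) is optimal. The optimal number in b) is determined
as follows. Two functions on $\kappa$ are \emph{eventually different} if they
agree only on a bounded set.

\begin{thm}\label{thm:number}
Let $T$ be a wide, strongly homogeneous $\kappa$-Souslin tree, $1<n<\omega$, and
$\mu$ an infinite cardinal. The following are equivalent.
\begin{enumerate}[a)]
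\item There are $\mu$ free trees such that any $n-1$ of them are jointly free and
any $n$ of them have product isomorphic to $T$.
\item There are normal trees $S_\xi$, $\xi<\mu$, such that the product over any
$n$ distinct indices is isomorphic to $T$.
\item There are $\mu$ pairwise eventually different functions in
$\prod_{\alpha<\kappa}k_\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly a) implies b). Assume b), and fix homomorphisms $\pi_\xi:T\to S_\xi$,
nodes $r_\alpha\in T_\alpha$, and a set $E$ of $n-2$ indices. For $\xi\notin E$
let $h_\xi(\alpha)$ be a two-element subset of $\NF(r_\alpha)$. If possible,
choose it so that $\pi_\zeta$ is constant on it for every $\zeta\in E\cup\{\xi\}$.
There are $k_\alpha$ two-element subsets, so it suffices to show that $h_\xi$ and
$h_\eta$ are eventually different for distinct $\xi,\eta\notin E$.

The map $\Pi=(\pi_\zeta)_{\zeta\in E\cup\{\xi,\eta\}}$ is a homomorphism from $T$
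to a tree isomorphic to $T$. By Lemma \ref{lm:hom} a), for all large $\alpha$ it
maps $\NF(r_\alpha)$ bijectively onto $\NF(\Pi(r_\alpha))$. Since all nodes of
$S_\eta$ and $S_\xi$ split, surjectivity shows that $h_\xi(\alpha)$ and
$h_\eta(\alpha)$ are both of the preferred kind. Injectivity then shows that they
are different. This proves c).

Now let $H$ be a family as in c). At stage $\gamma$ take a matrix on $k_\gamma$
for the pattern $([k_\gamma]^{\le n},[k_\gamma]^n)$, with distinct rows assigned
to the members of $\prod_{\xi<\gamma}k_\xi$. For $h\in H$ let $S_h$ be driven by
$T$, where a node $b$ of height $\gamma$ uses column $h(\gamma)$ and row $b$.
Finitely many distinct members of $H$ eventually use distinct columns, so a)
follows from Lemma \ref{lm:driven} as in the last proof.
\end{proof}

\begin{rem}
For $\kappa=\omega_1$ and $\mu=\aleph_2$, condition c) is the transversal
hypothesis. It holds if there is a Kurepa tree, hence in $L$, and it fails under
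Chang's conjecture. Adding a Cohen real preserves Chang's conjecture and adds a
strongly homogeneous Souslin tree \cite[Theorem 4.12]{SZ}. So, granted the
consistency of Chang's conjecture, ZFC does not prove Corollary \ref{cor:many} b)
with $\kappa^+$ trees, or Theorem \ref{thm:pattern} with $|I|=\kappa^+$.
\end{rem}

\subsection{Every free tree can be a factor}

For the rest of the paper $\kappa=\omega_1$. Under $\dia$, the joint freeness in
Theorem \ref{thm:main} is the only restriction on $n-1$ of the factors, provided
they are $\aleph_0$-branching.

\begin{thm}\label{thm:converse}
Assume $\dia$. Let $1<n<\omega$, and let $S_0,\ldots,S_{n-2}$ be jointly free,
$\aleph_0$-branching Souslin trees. Then there is a free tree $S_{n-1}$ such that
$\bigotimes_{i<n}S_i$ is a strongly homogeneous Souslin tree, and any $n-1$ of
the $n$ trees are jointly free.
\end{thm}

\begin{proof}
Represent each given tree inside ${}^{<\omega_1}\omega$ so that every node has all
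its one-letter extensions in the tree, and let $S$ be their disjoint union. Take a
matrix for the $n$-pattern on $\omega$, with rows indexed by
${}^{<\omega_1}\omega$, and let $p_a=p_{i,a}$ for $a\in S_i$. Any finitely many
of these maps are jointly onto. We construct a uniform Souslin tree $T$ with
alphabets $\omega$ which drives each given tree via these maps. Then we let
$S_{n-1}$ be driven by $T$ via the last column, and Lemma \ref{lm:driven}
finishes the proof.

Enumerating the nodes of $T$ as they are built, we obtain from $\dia$ sets
$G_\delta\subseteq T\uhr\delta$ such that for every $G\subseteq T$ we have
$G\cap(T\uhr\delta)=G_\delta$ for stationarily many $\delta$. Successor levels
are determined by uniformity, so let $\delta$ be a limit. Write $L_\delta$ for
the set of nodes of $S$ of height $\delta$.

A \emph{promise} of height $\gamma<\delta$ is a pair $(s,Q)$, where
$s\in T_\gamma$ and $Q$ is a non-empty finite subset of $L_\delta$ whose members
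have distinct predecessors at level $\gamma$. A promise $(s',Q')$ \emph{extends}
it if $s\le s'$, $Q\subseteq Q'$, and $(y\uhr\gamma)\cdot s'<y$ for all $y\in Q$.
This relation is transitive. Every promise has extensions that achieve each of
the following.
\begin{enumerate}[(1)]
\item \emph{The height is any given $\gamma'\in(\gamma,\delta)$, and $Q$ is
unchanged.} Indeed, by Lemma \ref{lm:driven} a), the tuple $(y\uhr\gamma')_{y\in Q}$
lies in the orbit of $(y\uhr\gamma)_{y\in Q}$.
\item \emph{A given $y\in L_\delta$ belongs to $Q$.} Raise the height until $y$
is separated from the other members of $Q$, then add it.
\item \emph{For a given $a\in S$ of height below $\delta$, the node $a\cdot s$
lies below a member of $Q$.} Raise the height above that of $a$. If $a\cdot s$ is
not yet below a member of $Q$, add some $y\in L_\delta$ above it.
\end{enumerate}
Choose an $\omega$-sequence of promises, each extending the last, with heights
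cofinal in $\delta$, which meets all requirements (2) and (3). Interleave one
further step for each $r\in T\uhr\delta$: raise the height above that of $r$, and
then pass to an extension $(s',Q)$ with $r*s'\in G_\delta$ if there is one.

Let $t$ be the union of the first coordinates, and let $T_\delta$ be the set of
its finite modifications, that is, of the functions $r*t$. By (2) every member of
$L_\delta$ has the form $a\cdot t$, and by (3) every $a\cdot t$ belongs to
$L_\delta$. The same is then true with finite modifications of $t$ allowed. So
the given trees remain driven by $T$.

To see that $T$ is Souslin, let $G\subseteq T$ be dense and closed upwards. We
show that $G$ contains a level. Let $r,s\in T$ with $\hgt(r)\le\hgt(s)$, and let
$\vec a$ be a finite tuple of distinct nodes of $S$ of the same height as $s$.
Consider
$$\{\vec a\cdot s'\mid s'\ge s,\ r*s'\in G\}.$$
By Lemma \ref{lm:driven} a), this set is dense and closed upwards in the product
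of the cones above $\vec a$. That product is Souslin by joint freeness, so the
set contains a whole level $\beta(r,s,\vec a)$.

Choose a limit $\delta$ with $G_\delta=G\cap(T\uhr\delta)$ which exceeds
$\beta(r,s,\vec a)$ for all arguments of height below $\delta$. At stage
$\delta$, consider the step for $r$, performed at a promise $(s,Q)$ of height
$\gamma$. Put $\vec a=(y\uhr\gamma)_{y\in Q}$ and $\beta=\beta(r,s,\vec a)$. Then
$(y\uhr\beta)_{y\in Q}=\vec a\cdot s'$ for some $s'\ge s$ with $r*s'\in G$. So
the desired extension existed, and $r*t\in G$. Hence $T_\delta\subseteq G$.
\end{proof}

\section{Completeness of the rigidity diagram}

\subsection{The diagram}

The following notions come from \cite{FH}, and the formulation of the first from
\cite{SF}. Let $R$ be a Souslin tree and $j<\omega$.

\begin{defi}
\begin{enumerate}[a)]
\item $R$ is \emph{$n$-free} if every product of $n$ distinct cones of equal
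height is Souslin.
\item $R$ has the \emph{$j$-absolute unique branch property (UBP)} if $R^{j+1}$
forces that $R$ has exactly $j+1$ cofinal branches.
\item $R$ is \emph{$j$-absolutely totally rigid} if $R^j$ forces that the cones
above distinct nodes of $R$ are non-isomorphic.
\item $R$ is \emph{$j$-absolutely rigid} if $R^j$ forces that $R$ has no
non-trivial automorphism.
\end{enumerate}
For $j=0$ the qualifier ``$j$-absolute(ly)'' is dropped.
\end{defi}

Arrange these properties in four rows, with column $j$ reading downwards
\begin{gather*}
(j+2)\text{-free}\ \Longrightarrow\ j\text{-absolute UBP}\\
\Longrightarrow\ j\text{-absolutely totally rigid}\ \Longrightarrow\
j\text{-absolutely rigid}.
\end{gather*}
Each property also implies those to its left. Fuchs and Hamkins
\cite[Question 4.1]{FH} asked whether the diagram is complete, in the sense that
there are no further implications. Under $\dia$ they settled the first two
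columns of the lower three rows.

Scharfenberger-Fabian excluded all implications from left to right, assuming a
strongly homogeneous tree \cite[Corollary 3.7]{SF}. For the upward implications
he assumed $\dia$. The separation of the first two rows is stated as
\cite[Theorem 3.9]{SF}, with a reference to a sketch in his thesis. The
separation of the middle rows is outlined in \cite[Remark 3.4]{SF} using varying
branching numbers, and that of the last two rows is left there as an expectation.
We obtain all of them without $\dia$.

\begin{thm}\label{thm:diagram}
If there is a strongly homogeneous Souslin tree, then the diagram is complete.
More precisely, there are $\aleph_0$-branching Souslin trees of each of the
following kinds:
\begin{enumerate}[a)]
\item $n$-free but not $(n-1)$-absolutely rigid, for any given $n>1$;
\item with the $j$-absolute UBP for all $j$, but not $2$-free;
\item $j$-absolutely totally rigid for all $j$, but without the UBP;
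\item $j$-absolutely rigid for all $j$, but not totally rigid.
\end{enumerate}
\end{thm}

Part a) excludes every implication to a column further right, and b)--d) exclude
every implication to a higher row. For the proof, restrict to a club and fix an
$\aleph_0$-branching uniform Souslin tree $T$. The \emph{wedge} of finitely many
trees is their disjoint union with the roots identified.

Part a) is the result of \cite{SF} just quoted, and we recall the argument. Let
$S_i$, $i<n$, be driven by $T$ via column $i$ of a matrix for the $n$-pattern,
distinct nodes using distinct rows. Their wedge $R$ is $n$-free by Lemma
\ref{lm:driven}. Below a suitable condition, $R^{n-1}$ adds cofinal branches
through $S_0,\ldots,S_{n-2}$. Let $\vec c$ be their nodes on level $1$, and let
$a\ne a'$ be on level $1$ of $S_{n-1}$. The map
$(\vec c,a)\cdot t\mapsto(\vec c,a')\cdot t$ is an isomorphism between two
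products of cones, and it fixes the first $n-1$ coordinates. Restricting these
coordinates to the branches gives $S_{n-1}(a)\cong S_{n-1}(a')$. Swapping the two
cones is an automorphism of $R$.

\subsection{Unique branches without freeness}

\begin{proof}[Proof of Theorem \ref{thm:diagram} b)]
Call distinct sequences $a,b\in{}^\alpha\omega$ \emph{adjacent} if
$a(\gamma)b(\gamma)=0$ for every $\gamma<\alpha$ with $a\uhr\gamma\ne b\uhr\gamma$.
Call a set \emph{separated} if it contains no adjacent pair. We build a tree $R$
driven by $T$, with alphabets $\omega$. Given $R_\alpha$, identify the countable
alphabet $X_\alpha$ with the set of all finite functions $x$ from a separated
subset of $R_\alpha$ to the positive integers. Let $p_a(x)=x(a)$ if this is
defined, and $p_a(x)=0$ otherwise.

The maps belonging to a finite separated set are jointly onto. Extensions of
distinct non-adjacent nodes are non-adjacent. So by Lemma \ref{lm:driven} b) the
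product of the cones above a finite separated set is Souslin. In particular $R$
is Souslin. Separated tuples are dense in $R^m$, since we can make the components
distinct and then append the letter $1$ to each.

The nodes $\langle0\rangle$ and $\langle1\rangle$ are adjacent, and so is every
pair in their orbit, because no $x$ is defined at two adjacent nodes. Appending
$1$ to both components of such a pair leaves the orbit. By Lemma \ref{lm:bound}
a), the product $R(\langle0\rangle)\otimes R(\langle1\rangle)$ is not Souslin.
Thus $R$ is not $2$-free.

Suppose that some condition in $R^m$ forces $\dot c$ to be a cofinal branch
different from the $m$ generic ones. We may assume that the condition is a
separated tuple $\vec d$, and that it forces $\dot c$ to leave each generic
branch below the height of $\vec d$. The tree $D=\bigotimes_{i<m}R(d_i)$ is
Souslin. Hence there is a club $C$ such that each $\vec e\in D\uhr C$ decides the
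node $f(\vec e)$ of $\dot c$ of the same height. This node is not a component of
$\vec e$.

The map $F(\vec e)=(\vec e,f(\vec e))$ is an order-preserving map into the driven
tree $R^{\otimes(m+1)}$. Apply Lemma \ref{lm:bound} b) to the number of defects
of $F(\vec e)$. By Lemma \ref{lm:driven} a), we get $\vec e_0\in D\uhr C$ such
that $F$ maps $D(\vec e_0)\uhr C$ into the orbit $O$ of $F(\vec e_0)$. Let $W$ be
the downward closure of this image in $O$. As $O$ has no uncountable antichain,
Lemma \ref{lm:bound} a) gives $\vec e\ge\vec e_0$, of some height $\alpha\in C$,
such that all extensions of $F(\vec e)$ in $O$ belong to $W$.

Take $t,t'\in T$ of the same height in $C\setminus(\alpha+1)$ which differ only
at $\alpha$, where $t(\alpha)$ is the empty function and
$t'(\alpha)=\{(f(\vec e),1)\}$. The nodes $F(\vec e)\cdot t$ and
$F(\vec e)\cdot t'$ lie in $W$ at a level in $C$, so they lie in the graph of
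$f$. But they agree in the first $m$ components and differ in the last. This is a
contradiction.
\end{proof}

\subsection{The lower rows}

By Corollary \ref{cor:many} there are jointly free, $\aleph_0$-branching trees
$A$ and $B$. Force with a product of finitely many distinct cones of equal height
in their disjoint union. This preserves $\omega_1$. Call a node \emph{good} if it
lies above that height and on none of the generic branches. In the extension,
\begin{equation}\tag{$*$}
\text{the product of the cones above distinct good nodes of equal height is Souslin.}
\end{equation}
Indeed, its product with the cones above the generic nodes of that height is
c.c.c.\ in the ground model.

\begin{proof}[Proof of Theorem \ref{thm:diagram} c)]
Let $R$ be the wedge of $A\otimes B$ and $A$. A cofinal branch through the first
part projects to one through the second, so the UBP fails.

Each node of $R$ above the root has one or two coordinates in $A\sqcup B$. On a
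dense set of conditions in $R^j$, all coordinates are distinct and of equal
height, so $(*)$ applies. Suppose that in the extension $\varphi:R(s)\to R(t)$ is
an isomorphism with $s\ne t$. We may assume that $s\not>t$. Choose $s'\ge s$
incomparable with $t$. Then $s'$ and $t'=\varphi(s')$ are incomparable. By
extending $s'$ we can make their heights equal and all their coordinates good.

As $s'\ne t'$, one of the two nodes has a coordinate $c$ which the other lacks.
Let $P$ be the cone of $R$ above that other node, and let $U$ be the cone above
$c$ in $A$ or $B$. Composing $\varphi$ or its inverse with a projection gives a
homomorphism $P\to U$. So $P\otimes U$ is not Souslin, contrary to $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram} d)]
Choose $a,a'\in A_2$ with different predecessors. Obtain $R$ from $A$ by
replacing the cone $A(a')$ with a copy of $A(a)$. This Souslin tree is not
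totally rigid. On the nodes of height at least $2$, let $f$ be the map into $A$
which sends the copy to the original and fixes all other nodes. It is an
isomorphism on each cone. On a dense set of conditions in $R^j$ the images under
$f$ are distinct, so $(*)$ applies again.

Let $\varphi$ be an automorphism of $R$ in the extension. If
$f(\varphi(s))\ne f(s)$ for some $s$, extend $s$ until both nodes are good. The
cones above them are isomorphic, contrary to $(*)$. Hence $f\circ\varphi=f$. So
$\varphi$ fixes every node of level $2$ other than $a$ and $a'$. It therefore
fixes level $1$ pointwise, and then also $a$ and $a'$. Since $f$ is injective on
cones, $\varphi$ is the identity.
\end{proof}

\subsection{Further directions}

Two questions are left open by these arguments.

\begin{description}
\item[Isomorphism on a club] The upper bound in Theorem \ref{thm:number} uses
isomorphisms defined on all levels. How large can the family be if each product
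of $n$ members need only be isomorphic to $T$ on some club?
\item[Infinitely many factors] These are excluded in Theorem \ref{thm:main}
because nodes on one level differ in only finitely many places. At higher
cardinals one can allow modifications on sets of size less than some uncountable
$\chi$. Which of the resulting Souslin trees are products of infinitely many free
trees?
\end{description}

\begin{thebibliography}{BRY24}

\bibitem[AS93]{AS93}
U.~Abraham and S.~Shelah,
\emph{A $\Delta^2_2$ well-order of the reals and incompactness of $L(Q^{MM})$},
Ann. Pure Appl. Logic 59 (1993), 1--32.

\bibitem[BRY24]{BRY}
A.~M. Brodsky, A.~Rinot and S.~Yadai,
\emph{Proxy principles in combinatorial set theory}, arXiv:2403.14815.

\bibitem[EK65]{EK}
R.~Engelking and M.~Kar\l owicz,
\emph{Some theorems of set theory and their topological consequences},
Fund. Math. 57 (1965), 275--285.

\bibitem[FH09]{FH}
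G.~Fuchs and J.~D. Hamkins,
\emph{Degrees of rigidity for Souslin trees},
J. Symbolic Logic 74 (2009), 423--454.

\bibitem[K\"on03]{konig}
B.~K\"onig, \emph{Local coherence}, Ann. Pure Appl. Logic 124 (2003), 107--139.

\bibitem[Lar99]{larson}
P.~Larson, \emph{An $\mathbb S_{\max}$ variation for one Souslin tree},
J. Symbolic Logic 64 (1999), 81--98.

\bibitem[SF09]{SF}
G.~Scharfenberger-Fabian,
\emph{Optimal matrices of partitions and an application to Souslin trees},
arXiv:0912.0431.

\bibitem[SF10]{chain}
G.~Scharfenberger-Fabian,
\emph{Chain homogeneous Souslin algebras}, arXiv:1005.4948.

\bibitem[SZ99]{SZ}
S.~Shelah and J.~Zapletal,
\emph{Canonical models for $\aleph_1$-combinatorics},
Ann. Pure Appl. Logic 98 (1999), 217--259.

\bibitem[Zak81]{zak}
M.~Zakrzewski,
\emph{Weak product of Souslin trees can satisfy the countable chain condition},
Bull. Acad. Polon. Sci. S\'er. Sci. Math. 29 (1981), 99--102.

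\end{thebibliography}

\end{document}
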